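\documentclass[10pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\qav}{q_{\rm av}}
\newcommand{\seff}{{\sigma_{\rm eff}^\eps}}
\newcommand{\Veff}{{V_{\rm eff}^\eps}}
\newcommand{\Leff}{\Lambda_{\rm eff}}
\newcommand{\kk}{\langle k\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}

\title{Scattering by Highly Oscillatory Potentials:\\ A Short Derivation of the Effective Potential Well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Schr\"odinger operator on the line with a localized two-scale potential $V_\eps(x)=\qav(x)+q(x,x/\eps)$, where $q$ is periodic or almost periodic, with mean zero, in the fast variable. Duch\^ene, Vuki\'cevi\'c and Weinstein proved that $k/t(k)$, where $t$ is the transmission coefficient, changes by only $\O(\eps^3)$ when $q(x,x/\eps)$ is replaced by an explicit {\it effective potential well}, $-\eps^2\Leff(x)$. Their estimate is uniform on compact subsets of a complex strip, including $k=0$. We give a short, self-contained proof. It consists of three integrations by parts against the product of two Jost solutions, neither of which is expanded in $\eps$. The well arises, exactly, as the diagonal of a double series. The argument treats exponentially and algebraically decaying potentials at once, and it does not require $k$ to avoid the poles of the transmission coefficient of $\qav$.
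\end{abstract}

\section{Introduction}

We study the transmission of waves through a one-dimensional medium with fine microstructure. For a real, decaying potential $V$ and $k\in\RR\setminus\{0\}$, the transmission and reflection coefficients, $t^V(k)$ and $r^V(k)$, are determined by the solution of
\begin{equation}\label{scattering}
-u''+Vu=k^2u,\qquad
u(x)=\begin{cases} e^{ikx}+r^V(k)e^{-ikx}+o(1), & x\to-\infty,\\ t^V(k)e^{ikx}+o(1), & x\to+\infty.\end{cases}
\end{equation}
The microstructure is modeled by
\begin{equation}\label{Veps}
V_\eps(x)=\qav(x)+q_\eps(x),\qquad q_\eps(x)=\sum_{j\ne0}q_j(x)\,e^{2\pi i\lambda_jx/\eps},
\end{equation}
with localized amplitudes and uniformly separated frequencies. The periodic case is $\lambda_j=j$.

Replacing $V_\eps$ by $\qav$ can give the wrong answer at low energy. For instance, if $\qav\equiv0$ then $t^{\qav}\equiv1$, while $t^{V_\eps}(0)=0$ for small $\eps$ unless all the $q_j$ vanish. Duch\^ene, Vuki\'cevi\'c and Weinstein~\cite{DVW} showed that the correct replacement is
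\begin{equation}\label{seff}
\Veff=\qav+\seff,\qquad \seff(x)=-\eps^2\Leff(x),\qquad
\Leff(x)=\frac1{(2\pi)^2}\sum_{j\ne0}\frac{|q_j(x)|^2}{\lambda_j^2}.
\end{equation}
Their main theorem~\cite[Theorem~3.3]{DVW} is the estimate
\begin{equation}\label{intro-est}
\frac{k}{t^{V_\eps}(k)}-\frac{k}{t^{\Veff}(k)}=\O(\eps^3),
\end{equation}
uniformly on compact subsets of a complex strip that contain no pole of $t^{\qav}$.

Their proof starts from an identity which expresses the left side of~\eqref{intro-est} as
\[
\frac i2\int_\RR(q_\eps-\seff)\,h\dd x,
\]
where $h$ is the product of a Jost solution for $V_\eps$ and a Jost solution for $\Veff$. Most of the work then goes into expanding the first factor around the Jost solution for $\qav$, and estimating the resulting terms.

\smallskip
\noindent{\it Question: Can the cancellation between $q_\eps$ and $\seff$ be seen without expanding any solution?}
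\smallskip

It can. The equations for the two Jost solutions give
\[
h''=q_\eps h+p,
\]
where $p$ {\it and its derivative} are controlled uniformly in $\eps$. Integrate $\int q_\eps h$ by parts twice, mode by mode. This produces a factor $\eps^2$ and, through $h''$, a second copy of $q_\eps$. The terms in which the phases of the two copies cancel add up to exactly $\int\seff h$. Every other term still oscillates, and a third integration by parts makes it $\O(\eps^3)$. The only information needed about the Jost solutions, apart from their equations, is an elementary bound on their growth.

\subsection{Outline of the paper}

Section~\ref{sec:review} recalls the Jost solutions and proves the comparison identity. Section~\ref{sec:main} states the result, Theorem~\ref{thm:main}, checks that it contains the main theorem of~\cite{DVW}, and records its consequences for $\qav\equiv0$. The theorem is proved in section~\ref{sec:proof}. The growth bound is proved in Appendix~\ref{sec:jost}, so that the proof of Theorem~\ref{thm:main} relies on no outside result.

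\subsection{Remarks on related work}

\begin{enumerate}[(1)]
\item The effective potential~\eqref{seff}, the estimate~\eqref{intro-est} and the use of the comparison identity come from~\cite{DVW}. So do two devices of our proof: eliminating a second derivative by means of the equation, and separating canceling from non-canceling phases. A comparison integral is also integrated by parts twice in~\cite[Proposition~4.2]{DVW}, but absolute values are then taken, which gives $\O(\eps^2)$. Our contribution is to observe that this direct computation, carried one step further, proves the main theorem.

\item The following parts of the original proof thereby become unnecessary: the Volterra equation relative to $\qav$ \cite[Proposition~2.2]{DVW}; the bounds on its kernel and three derivatives of that kernel \cite[Lemma~A.3]{DVW}, through which the restriction on poles enters; the bounds on third derivatives of Jost solutions; and the Cancellation Lemma, with the four estimates that follow it \cite[Lemmata~6.2 and~6.3]{DVW}.

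\item Borisov and Gadyl'shin~\cite{BG} had earlier found the eigenvalue of order $\eps^4$ for smooth, compactly supported potentials that are periodic with mean zero in the fast variable. They conjugate the operator by a corrector and apply a perturbation theorem. Expansions of $t^{V_\eps}(k)$ at fixed $k$, allowing singular potentials, are due to Duch\^ene and Weinstein~\cite{DW}.

\item Later work goes beyond~\cite{DVW} in other directions, for periodic microstructure. Using Fredholm determinants, Drouot obtained full expansions of resonances for smooth, compactly supported potentials in odd dimensions~\cite{Drouot}, and the weakly bound state in dimension two~\cite{Drouot2}. Duch\^ene and Raymond~\cite{DR} obtained eigenvalue asymptotics in several scaling regimes by a normal form, assuming five derivatives in the slow variable. We know of no previous proof of~\eqref{intro-est} under the hypotheses of~\cite{DVW} other than the original one.
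\end{enumerate}

\subsection{Notation and norms}

Fix $\alpha\ge0$. For $x\in\RR$, $k\in\mathbb{C}$ and integers $n\ge0$, we set
\[
\rho(x)=(1+|x|)\,e^{\alpha|x|},\qquad \kk=1+|k|,\qquad
\|u\|_n=\sum_{m=0}^n\int_\RR\rho^2\,|u^{(m)}|\dd x .
\]
Derivatives are weak derivatives in $x$, and $W^{n,1}$ is the usual unweighted Sobolev space on $\RR$. A function $u\in W^{1,1}$ is absolutely continuous and tends to zero at $\pm\infty$. Hence, for $\omega\in\RR\setminus\{0\}$,
\begin{equation}\label{ibp}
|u|_{L^\infty}\le|u'|_{L^1},\qquad
\int_\RR e^{i\omega x}u\dd x=\frac i\omega\int_\RR e^{i\omega x}u'\dd x .
\end{equation}

\section{Background from 1d scattering theory}\label{sec:review}

In this section $|\Im k|\le\alpha$, and $V,W$ are real, continuous functions on $\RR$ with $\|V\|_0,\|W\|_0<\infty$.

\subsection{Jost solutions and the transmission coefficient}

Let $S(s)=\int_0^s\cos(k\tau)\dd\tau$, which equals $\sin(ks)/k$ if $k\ne0$. Since $|\cos(ks)|\le e^{\alpha|s|}$,
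\begin{equation}\label{kernel}
|S(x-y)|+|S'(x-y)|\le\rho(x-y)\le\rho(x)\rho(y).
\end{equation}
The Jost solutions $f^V_\pm(x)=f^V_\pm(x;k)$ are defined by
\begin{equation}\label{volterra}
\begin{aligned}
f^V_+(x)&=e^{ikx}+\int_x^\infty S(y-x)V(y)f^V_+(y)\dd y,\\
f^V_-(x)&=e^{-ikx}+\int_{-\infty}^xS(x-y)V(y)f^V_-(y)\dd y .
\end{aligned}
\end{equation}
The following classical facts are proved in Appendix~\ref{sec:jost}.

\begin{Lemma}\label{lem:jost}
Each equation in~\eqref{volterra} has a unique solution that is $\O(\rho)$. It is continuous in $k$, analytic for $|\Im k|<\alpha$, and of class $C^2$ in $x$. With $v=\|V\|_0$, it satisfies
\[
|f^V_\pm|\le e^v\rho,\qquad |(f^V_\pm)'|\le(|k|+ve^v)\,\rho,\qquad (f^V_\pm)''=(V-k^2)f^V_\pm .
\]
\end{Lemma}

Define
\begin{equation}\label{Ddef}
D^V(k)=k+\frac i2\int_\RR e^{-ikx}\,V(x)f^V_+(x)\dd x .
\end{equation}
For real $k\ne0$, writing the sine in~\eqref{volterra} in terms of exponentials shows that $f^V_+=e^{ikx}+o(1)$ as $x\to+\infty$, and that $f^V_+=k^{-1}D^V(k)e^{ikx}+{\rm const}\cdot e^{-ikx}+o(1)$ as $x\to-\infty$. Comparison with~\eqref{scattering} gives
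\begin{equation}\label{tD}
\frac{k}{t^V(k)}=D^V(k).
\end{equation}
As in~\cite[section~2.2]{DVW}, this formula continues $k/t^V(k)$ to the whole strip, including $k=0$.

\subsection{Comparison of $t^V$ and $t^W$ for general $V$ and $W$}

The next identity is contained in~\cite[Corollary~2.3]{DVW}. We derive it directly from~\eqref{volterra}.

\begin{Lemma}\label{lem:compare}
$\displaystyle\quad D^V(k)-D^W(k)=\frac i2\int_\RR(V-W)\,f^V_+f^W_-\dd x .$
\end{Lemma}

\begin{proof}
Write $f=f^V_+$ and $g=f^W_-$. Substitute the integral equation for $g$ into $\int Vfg$, and the one for $f$ into $\int Wfg$. Both substitutions produce the double integral
\[
\iint_{y<x}S(x-y)\,(Vf)(x)\,(Wg)(y)\dd x\dd y,
\]
which converges absolutely by~\eqref{kernel} and Lemma~\ref{lem:jost}. It cancels in the difference, leaving
\[
\int_\RR(V-W)fg\dd x=\int_\RR e^{-ikx}\,Vf^V_+\dd x-\int_\RR e^{ikx}\,Wf^W_-\dd x .
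\]
The case $V=W$ shows that the last integral equals $\int e^{-ikx}Wf^W_+$. Now use~\eqref{Ddef}.
\end{proof}

\section{Approximation of $t^{V_\eps}(k)$ in a strip, and its consequences}\label{sec:main}

\noindent{\bf Hypotheses (V$_\alpha$):} {\em The function
\[
V(x,y)=\qav(x)+\sum_{j\in\ZZ\setminus\{0\}}q_j(x)\,e^{2\pi i\lambda_jy}
\]
is real-valued. The frequencies are real and, with the convention $\lambda_0=0$, there is $\theta>0$ such that
\begin{equation}\label{gap}
|\lambda_j-\lambda_l|\ge\theta\qquad\text{for all distinct } j,l\in\ZZ .
\end{equation}
For some finite $N$, the amplitudes satisfy
\begin{equation}\label{N}
\|\qav\|_1+\sum_{j\ne0}\|q_j\|_3\le N .
\end{equation}}

\noindent From now on $C$ denotes constants that depend only on $N$ and $\theta$.

\begin{Remark}\label{rem:basic}
By~\eqref{ibp}, $|\qav|\le N$ and $|q_j|+|q_j'|\le\|q_j\|_3$. Thus the series for $V$, $q_\eps$, $\seff$ and $(\seff)'$ converge uniformly. For $0<|\eps|\le1$, the functions $\qav$, $q_\eps$, $\seff$, $(\seff)'$ are therefore continuous and bounded by $C$, and
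\[
\|V_\eps\|_0\le N,\qquad \|\seff\|_0\le C\eps^2 .
\]
Also, $\qav(x)$ is the mean value of $V(x,\cdot)$, so $\qav$ and $q_\eps$ are both real.
\end{Remark}

\begin{theorem}[Approximation by the effective potential]\label{thm:main}
Let $V$ satisfy Hypotheses {\bf (V$_\alpha$)} for some $\alpha\ge0$, and define $V_\eps$ and $\Veff$ by~\eqref{Veps} and~\eqref{seff}. Then, for all $0<|\eps|\le1$ and all $k$ with $|\Im k|\le\alpha$,
\begin{equation}\label{main-est}
\left|\frac{k}{t^{V_\eps}(k)}-\frac{k}{t^{\Veff}(k)}\right|\ \le\ C(N,\theta)\,|\eps|^3\,(1+|k|)^3 .
\end{equation}
\end{theorem}

\noindent We postpone the proof to section~\ref{sec:proof}.

\subsection{Exponentially and algebraically decaying potentials}

In~\cite[Theorem~3.3]{DVW}, $V$ is real, the frequencies satisfy~\eqref{gap}, and for some $\beta>0$,\footnote{The weight is printed as $e^{\beta x}$ in~\cite[section~1.3]{DVW}. The two-sided weight $e^{\beta|x|}$ is the one used in the proofs there.}
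\[
A=\sum_{m=0}^1\big|e^{\beta|x|}\qav^{(m)}\big|_{L^\infty}+\sum_{j\ne0}\sum_{m=0}^3\big|e^{\beta|x|}q_j^{(m)}\big|_{L^\infty}<\infty .
\]
The wave number ranges over a compact set $K\subset\{|\Im k|<\alpha\}$ that contains no pole of $t^{\qav}$, where $0<\alpha<\beta/2$. With $\alpha,\beta,\theta$ fixed, the assertion is that for small $\eps$ the left side of~\eqref{main-est} is bounded on $K$ by
\[
|\eps|^3\,M_K\,C\big(A,\sup_{k\in K}|k|\big),\qquad M_K=\max\big(1,\sup_{k\in K}|t^{\qav}(k)|\big).
\]
Since $2\alpha<\beta$, condition~\eqref{N} holds with $N=A\int_\RR\rho^2e^{-\beta|x|}\dd x<\infty$. So Theorem~\ref{thm:main} gives this assertion in full. Neither the factor $M_K$ nor the condition on poles is needed.

The choice $\alpha=0$ gives the corresponding estimate for real $k$ and algebraically decaying potentials, which is stated with its proof omitted in~\cite[Theorem~4.1]{DVW}. The weight $(1+|x|)^3$ imposed there on the $q_j$ is relaxed to $(1+|x|)^2$.

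\subsection{The mean-zero case: $\qav\equiv0$}

For completeness we recall how the low-energy results of~\cite[Corollaries~3.6, 3.7 and~4.4]{DVW} follow. The dispersive estimate of~\cite[section~5]{DVW}, a further application, is not revisited. In this subsection only, we use two standard facts about real potentials with $(1+|x|)^2V\in L^1$; see~\cite{DT}. First, $|t^V|\le1$ on $\RR$. Second, any pole $k$ of $t^V$ with $\Im k>0$ is purely imaginary, and $k^2$ is then an eigenvalue of $-\partial_x^2+V$.

\begin{Corollary}
Assume Hypotheses {\bf (V$_\alpha$)}, with $\qav\equiv0$ and $\mu=\frac12\int_\RR\Leff>0$. As $\eps\downarrow0$:
\begin{enumerate}[(1)]
\item $t^{q_\eps}(\eps^2\kappa)\to\kappa/(\kappa-i\mu)$ for every real $\kappa$ and, if $\alpha>0$, for every complex $\kappa\ne i\mu$.
\item If $\alpha>0$, then $t^{q_\eps}$ has a pole at $i\mu\eps^2+\O(\eps^3)$, and $-\partial_x^2+q_\eps$ has an eigenvalue $-\mu^2\eps^4+\O(\eps^5)$.
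\item $\sup_{k\in\RR}|t^{q_\eps}(k)-t^{\seff}(k)|=\O(\eps)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Since $\|\seff\|_0\le C\eps^2$, Lemma~\ref{lem:jost} and~\eqref{kernel}--\eqref{volterra} give $|f_+^{\seff}-e^{ikx}|\le C\eps^2\rho$. By~\eqref{Ddef} and Theorem~\ref{thm:main}, uniformly in the strip,
\begin{equation}\label{expansions}
D^{\seff}(k)=k-i\mu\eps^2+\O(\eps^4),\qquad D^{q_\eps}(k)=k-i\mu\eps^2+\O(\eps^3\kk^3).
\end{equation}
This proves (1). For (2), apply Rouch\'e's theorem to $D^{q_\eps}(k)$ and $k-i\mu\eps^2$ on the circle $|k-i\mu\eps^2|=R\eps^3$, with $R$ large and fixed.

For (3), let $k$ be real. By~\eqref{Ddef}, Lemma~\ref{lem:jost} and~\eqref{main-est}, we have $|D^{q_\eps}-D^{\seff}|\le C\min(1,\eps^3\kk^3)$. This is at most $C\eps^3$ if $|k|\le1$, and at most $C\eps|k|$ if $|k|\ge1$. For small $\eps$,~\eqref{expansions} gives $|D^{\seff}|\ge\frac12(|k|+\mu\eps^2)$. Hence
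\[
|t^{q_\eps}-t^{\seff}|=|t^{q_\eps}|\,\frac{|D^{q_\eps}-D^{\seff}|}{|D^{\seff}|}
\le C\eps\,\frac{|k|+\eps^2}{|k|+\mu\eps^2}=\O(\eps).\qedhere
\]
\end{proof}

\section{The effective potential as a diagonal sum; proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The main computation; three integrations by parts}

Fix $\eps$ and $k$. Write $\sigma=\seff$ and $\omega_j=2\pi\lambda_j/\eps$, so that $\omega_0=0$. Because $q_\eps$ is real,
\begin{equation}\label{modes}
q_\eps=\sum_{j\ne0}q_j\,e^{i\omega_jx}=\sum_{l\ne0}\overline{q_l}\,e^{-i\omega_lx},
\qquad\text{and}\qquad \sigma=-\sum_{j\ne0}\frac{|q_j|^2}{\omega_j^2}.
\end{equation}
Let $f=f_+^{V_\eps}$, $g=f_-^{\Veff}$ and $h=fg$. By~\eqref{tD} and Lemma~\ref{lem:compare}, it suffices to show that
\begin{equation}\label{goal}
\Big|\int_\RR(q_\eps-\sigma)\,h\dd x\Big|\le C|\eps|^3\kk^3 .
\end{equation}
From $f''=(\qav+q_\eps-k^2)f$ and $g''=(\qav+\sigma-k^2)g$ we obtain
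\begin{equation}\label{product}
h''=q_\eps h+p,\qquad p=(2\qav+\sigma-2k^2)\,h+2f'g' .
\end{equation}
Leibniz' rule and the second series in~\eqref{modes} then give, for $j\ne0$,
\begin{equation}\label{ujl}
(q_jh)''=\sum_{l\in\ZZ}u_{jl}\,e^{-i\omega_lx},\qquad
u_{jl}=\begin{cases} q_j\,\overline{q_l}\,h, & l\ne0,\\ q_j''h+2q_j'h'+q_jp, & l=0.\end{cases}
\end{equation}
The amplitudes $u_{jl}$ involve at most first derivatives of $f$ and $g$, so they can be differentiated once more without losing a power of $\eps$:

\begin{Lemma}\label{lem:amplitudes}
$\displaystyle\quad\sum_{j\ne0}|q_jh|_{W^{2,1}}+\sum_{j\ne0}\sum_{l\in\ZZ}|u_{jl}|_{W^{1,1}}\le C\kk^3 .$
\end{Lemma}

This bound, verified in section~\ref{sec:amplitudes}, justifies each use of~\eqref{ibp} and each interchange of sum and integral below. Integrating by parts twice and inserting~\eqref{ujl},
\begin{equation}\label{double}
\int_\RR q_\eps h\dd x
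=-\sum_{j\ne0}\frac1{\omega_j^2}\int_\RR e^{i\omega_jx}(q_jh)''\dd x
=-\sum_{j\ne0}\sum_{l\in\ZZ}\frac1{\omega_j^2}\int_\RR e^{i(\omega_j-\omega_l)x}\,u_{jl}\dd x .
\end{equation}
Since $u_{jj}=|q_j|^2h$, the terms with $l=j$ add up to $\int\sigma h$, by~\eqref{modes}. Move them to the left, and integrate the others by parts a third time:
\begin{equation}\label{exact}
\int_\RR(q_\eps-\sigma)\,h\dd x
=-\sum_{j\ne0}\ \sum_{l\in\ZZ\setminus\{j\}}\frac{i}{\omega_j^2\,(\omega_j-\omega_l)}\int_\RR e^{i(\omega_j-\omega_l)x}\,u_{jl}'\dd x .
\end{equation}
By~\eqref{gap}, every denominator has modulus at least $(2\pi\theta/|\eps|)^3$. Lemma~\ref{lem:amplitudes} now yields~\eqref{goal}, and Theorem~\ref{thm:main} follows.\qed

\subsection{Proof of Lemma~\ref{lem:amplitudes}}\label{sec:amplitudes}

By Lemma~\ref{lem:jost} and Remark~\ref{rem:basic}, for $n=0,1,2$,
\[
|f^{(n)}|+|g^{(n)}|\le C\kk^n\rho,\qquad\text{and so}\qquad |h^{(n)}|\le C\kk^n\rho^2 .
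\]
The function $p$ is locally absolutely continuous, with
\[
p'=(2\qav'+\sigma')\,h+(2\qav+\sigma-2k^2)\,h'+2f''g'+2f'g'' .
\]
Hence $|p|+|p'|\le C\rho^2\big(\kk^3+|\qav'|\big)$. The product rule gives, almost everywhere,
\begin{align*}
|u_{j0}|+|u_{j0}'|&\le C\rho^2\Big(\kk^3\sum_{m=0}^3|q_j^{(m)}|+|q_j|\,|\qav'|\Big),\\
|u_{jl}|+|u_{jl}'|&\le C\rho^2\kk\,\big(|q_j|+|q_j'|\big)\big(|q_l|+|q_l'|\big),\qquad l\ne0 .
\end{align*}
Integrate, using $|q_j|+|q_j'|\le\|q_j\|_3$ in the products. The result is
\[
|u_{j0}|_{W^{1,1}}\le C\kk^3\|q_j\|_3,\qquad
|u_{jl}|_{W^{1,1}}\le C\kk\,\|q_j\|_3\|q_l\|_3\quad(l\ne0).
\]
The bounds on $h,h',h''$ also give $|q_jh|_{W^{2,1}}\le C\kk^2\|q_j\|_3$. Summing over $j$ and $l$ with~\eqref{N} completes the proof.\qed

\appendix
\section{Bounds on the Jost solutions; proof of Lemma~\ref{lem:jost}}\label{sec:jost}

We use the usual Volterra iteration; compare~\cite{DT}. By reflection, it is enough to treat $f=f_+^V$. Put $\phi_0(x)=e^{ikx}$ and $\phi_{n+1}(x)=\int_x^\infty S(y-x)V(y)\phi_n(y)\dd y$. From $|\phi_0|\le\rho$ and~\eqref{kernel},
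\[
|\phi_n(x)|\le\rho(x)\int_{x<y_1<\dots<y_n}\ \prod_{m=1}^n\rho(y_m)^2|V(y_m)|\dd y_1\cdots\dd y_n\le\rho(x)\,\frac{v^n}{n!}.
\]
So $f=\sum_{n\ge0}\phi_n$ solves~\eqref{volterra}, and $|f|\le e^v\rho$. The same iteration, applied to the difference of two $\O(\rho)$ solutions, proves uniqueness. The majorants do not depend on $k$. Therefore $f$ is continuous in $(x,k)$, and analytic in $k$ for $|\Im k|<\alpha$.

By~\eqref{kernel} and $S''=-k^2S$, we may differentiate~\eqref{volterra} twice in $x$. As $S(0)=0$ and $S'(0)=1$, we find
\[
f'(x)=ike^{ikx}-\int_x^\infty S'(y-x)V(y)f(y)\dd y,\qquad f''=(V-k^2)f .
\]
The first formula and~\eqref{kernel} give $|f'|\le(|k|+ve^v)\rho$. The second shows that $f\in C^2$.\qed

\end{document}
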